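\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\ch}{{\rm \bf Ch}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Asymptotic Number of Ranking Patterns\\ of the Unfolding Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r(m)$ be the number of ranking patterns of $m$ ordered objects
in the unidimensional unfolding model. It is known for $m\le 10$,
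and Kamiya, Takemura and Tokushige asked whether $r(m)^{1/m}/m^2$
has a limit. We prove the asymptotic formula
$r(m)\sim K\rho^m m^{2m-7}$ with explicit constants
$\rho\approx 0.9032$ and $K\approx 8.65\times10^{-5}$. It is
obtained by counting the bases of the mid-hyperplane arrangement and
finding the proportion of them that contain no broken circuit.
\end{abstract}

\section{Introduction}

The unfolding model of Coombs~\cite{coo} explains preference rankings
by distances. In its unidimensional form, $m$ objects are placed at
points $x_1<\dots<x_m$ of the real line, and an individual placed at
$y$ ranks them from the nearest to the farthest. When the midpoints
$(x_i+x_j)/2$, $i<j$, are distinct, exactly $\binom m2+1$ strict
rankings occur as $y$ varies. They form the {\it ranking pattern} of
the objects. Two placements have the same ranking pattern precisely
when their midpoints are ordered in the same way. Hence the number
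$r(m)$ of ranking patterns is also the number of possible strict
orders of the pairwise sums of $m$ increasing real numbers.

An early upper bound for $r(m)$ is due to Thrall~\cite{thr}. Kamiya,
Orlik, Takemura and Terao~\cite{kott} expressed $r(m)$ through the
number of chambers of the mid-hyperplane arrangement and evaluated it
for $m\le8$. The values $r(9)=18330206$ and $r(10)=2241662282$ were
later computed by Takemura and by Ishiwata, respectively (see
\cite{ktt}). For general $m$, the best bounds we know of are those of
Kamiya, Takemura and Tokushige~\cite{ktt}:
\[
2\left(\frac34\right)^{m-4}\{(m-3)!\}^2\le r(m)<
\frac2{m!}\left\{\frac{em(m-1)^2}8\right\}^{m-2}\qquad(m\ge4).
\]
These confine the limit points of $r(m)^{1/m}/m^2$ to the interval
from $3/(4e^2)\approx0.102$ to $e^2/8\approx0.924$. The same authors
posed the problem of deciding whether the limit exists.

In this paper we show that it does, and we go on to determine $r(m)$
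up to a factor $1+o(1)$. Let $\kappa=0.89837\ldots$ be the root in
$(0,1)$ of
\begin{equation}\label{kappa}
e^{4\kappa}=\frac{1+3\kappa}{1-\kappa},
\end{equation}
and put
\begin{equation}\label{constants}
\rho:=\frac{e^{1+\kappa}}{2(1+3\kappa)},\qquad
K:=\frac{64}{\pi}\,\kappa^{7/4}(3\kappa-2)^{1/4}
\exp\left(-\frac{17}2-\frac{5\kappa}2-\frac{5\kappa^2}3\right).
\end{equation}
Our main result, Theorem~\ref{main}, is that
\[
r(m)=(1+o(1))\,K\rho^m m^{2m-7}.
\]

The proof treats a basis of the arrangement as a sparse random matrix.
Several of its ingredients come from earlier work on such matrices.
Passing to the core, in which every variable occurs at least twice,
is the approach of Dubois and Mandler~\cite{dum} and of Pittel and
Sorkin~\cite{pis} to random linear equations modulo $2$. Our model for
the core and its enumeration are those of \cite{pis}, and the first
step of the induction in Lemma~\ref{entropy} is a version of their
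first moment estimate. Huang~\cite{hua} and M\'esz\'aros~\cite{mes}
proved nonsingularity for random regular graphs by counting kernel
vectors over finite fields and finite abelian groups. Coja-Oghlan et
al.~\cite{cgh} gave a full rank criterion for sparse rectangular
matrices. Glasgow, Kwan, Sah and Sawhney~\cite{gkss} determined the
singularity probability of the $2$-core of a random graph, where, as
here, the obstructions are short cycles.

We need more than the rank, because we must also know how many further
hyperplanes pass through a typical line of the arrangement. For this
we lift linear relations through the powers of $2$, and we use the
theorem of Szemer\'edi and Trotter~\cite{szt} in the manner of
Beck~\cite{bec}.

The paper is organized as follows. In Section 2 we write the number of
chambers as a weighted number of bases. In Section 3 we introduce the
core of a basis and a random model for it. Section 4 describes the
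small substructures of this model. In Section 5 we study its linear
relations and count the bases. In Section 6 we find the average weight
of a basis and prove the formula. Section 7 lists some remaining
questions, and the Appendix verifies an elementary inequality.

\section{Chambers and bases}

Let $m\ge4$ and $[m]:=\{1,\dots,m\}$. We call the elements of $[m]$
{\it indices}. Consider the following hyperplanes in $\bbR^m$:
\begin{itemize}
\item[(I)] $x_i=x_j$, where $i\ne j$;
\item[(II)] $x_i+x_j=x_u+x_v$, where $i,j,u,v$ are distinct.
\end{itemize}
Those of type (I) form the braid arrangement $\B_m$. Those of type
(II) form an arrangement $\N_m$ with $N:=3\binom m4$ elements. The
{\it mid-hyperplane arrangement} is $\A_m:=\B_m\cup\N_m$. We write
$\ch(\A)$ for the set of chambers of an arrangement $\A$.

\begin{theorem}[Kamiya, Orlik, Takemura and Terao \cite{kott}]\label{kott}
$r(m)=|\ch(\A_m)|/m!$.
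\end{theorem}

Terms of linear algebra, applied to hyperplanes, refer to their normal
vectors. Both $\A_m$ and $\N_m$ span the space of vectors with
coordinate sum zero, so their bases have $m-1$ elements. A {\it
circuit} is a minimal dependent set. Once the hyperplanes are linearly
ordered, a {\it broken circuit} is a circuit with its least element
removed, and a set containing no broken circuit is called {\it nbc}.

\begin{theorem}[Whitney \cite{whi}, Zaslavsky \cite{zas}]\label{nbc}
For any linear order on a real central arrangement $\A$, the number of
nbc subsets of $\A$ equals $|\ch(\A)|$.
\end{theorem}

We recall three standard facts (see \cite[Ch.~3]{ort}). Every nbc set
is independent. Adding or removing the least element of $\A$ preserves
the nbc property. A basis $B$ is nbc if and only if no $H\notin B$ is
the least element of its {\it fundamental circuit}, the unique circuit
in $B\cup\{H\}$. In particular, an nbc basis contains the least
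element of $\A$.

Let $b(m)$ be the number of bases of $\N_m$. Order $\N_m$ uniformly at
random. For a basis $B$ of $\N_m$ and $H\in B$, let $\varphi(B,H)$ be
the conditional probability that $B$ is nbc, given that $H$ is the
least element of $\N_m$. Let $\bar\varphi(m)$ be the average of
$\varphi(B,H)$ over all such pairs $(B,H)$.

\begin{lemma}\label{reduction}
$\displaystyle |\ch(\A_m)|=\frac{2(m-1)}N\,b(m)\,
\{\bar\varphi(m)+O(1/m)\}$.
\end{lemma}

\begin{proof}
The expected number of nbc bases of $\N_m$ is
$(m-1)b(m)\bar\varphi(m)/N$. Each of them remains nbc when its least
element is removed. Since $|\ch(\A_m)|\ge|\ch(\N_m)|$, the lower bound
follows.

For the upper bound, let $\iota_s$ be the number of independent
$s$-subsets of $\A_m$. Let $I$ be independent with $|I|\le m-2$, and
let $n_1(I)$ and $n_2(I)$ count the hyperplanes of types (I) and (II)
outside its span. The hyperplanes of type (I) in the span define a
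partition of $[m]$ with at least two blocks, so $n_1(I)\ge m-1$. If
$x_i=x_j$ is outside the span, then for each pair $\{u,v\}$ disjoint
from $\{i,j\}$, so is one of
\[
x_i+x_u=x_j+x_v,\qquad x_i+x_v=x_j+x_u .
\]
A hyperplane of type (II) arises in this way at most four times. Thus
$n_2(I)\ge\frac14\binom{m-2}2n_1(I)$. We also have
$\sum_{|I|=s}n_2(I)\le m\,\iota_{s+1}$. It follows that
$\iota_s=O(m^{-2})\iota_{s+1}$ uniformly in $s\le m-2$, and that at most
\[
\sum_{|I|=m-2}n_1(I)=O(m^{-1})\,\iota_{m-1}
\]
bases of $\A_m$ meet $\B_m$. So only $O(b(m)/m)$ independent subsets
of $\A_m$ fail to be bases of $\N_m$.

Now order $\A_m$ at random. By Theorem~\ref{nbc}, $|\ch(\A_m)|$ is
twice the expected number of nbc sets that contain the least element.
A given independent set contains it with probability at most $m/N$.
A basis of $\N_m$ which is nbc in $\A_m$ is also nbc in $\N_m$. This
gives the upper bound.
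\end{proof}

\section{The core of a basis}

Let $B$ be a basis of $\N_m$. If some index occurs in exactly one
hyperplane of $B$, delete both the index and the hyperplane. What
remains is a basis on the remaining indices. Repeating this, we reach
a basis on $k\ge4$ indices, each of which occurs at least twice. We
call it the {\it core} of $B$, and $k$ the {\it core size}. The core
does not depend on the order of the deletions, since it is the largest
subset of $B$ in which no index occurs exactly once.

A {\it row} is a quadruple $(v_1,v_2,v_3,v_4)$ of indices. Its four
positions are called {\it slots} and carry the signs $+,+,-,-$. In
linear combinations the row stands for the vector
$\be_{v_1}+\be_{v_2}-\be_{v_3}-\be_{v_4}$. It is {\it proper} if its
indices are distinct. A {\it $k$-configuration} consists of
\begin{itemize}
\item[(i)] {\it core rows} $R_1,\dots,R_{k-1}\in[k]^4$, in which each
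$v\in[k]$ occupies $d_v\ge2$ slots altogether;
\item[(ii)] {\it outer rows} $R_v\in\{v\}\times[m]^3$, one for each
{\it outer index} $v\in\{k+1,\dots,m\}$.
\end{itemize}
We call $d_v$ the {\it degree} of $v$. The first slot of an outer row
is its {\it head}, and the other three slots are {\it free}. Draw an
arrow $v\to u$ whenever $u$ occupies a free slot of the outer row
$R_v$. The configuration is {\it acyclic} if the arrows form no
directed cycle or loop. In that case the outer rows are triangular in
the outer coordinates, so all the rows are independent if and only if
the core rows are. An acyclic configuration is {\it valid} if its rows
are proper and independent.

A valid configuration gives a basis whose core has index set $[k]$.
Conversely, given such a basis, the deletion process assigns a
hyperplane to each outer index in an acyclic way. This assignment is
unique, because two different assignments would differ by a
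permutation, and a nontrivial cycle of it would be a directed cycle.
Hence the basis comes from exactly $(k-1)!\,8^{k-1}2^{m-k}$ valid
configurations. Put $f(z):=e^z-1-z$. There are
$(4k-4)!\,[z^{4k-4}]f(z)^k$ choices of core rows. So the number of
bases of core size $k$ is $T_kP_k$, where
\[
T_k:=\binom mk\frac{(4k-4)!\,[z^{4k-4}]f(z)^k}{(k-1)!\,8^{k-1}}
\left(\frac{m^3}2\right)^{m-k}
\]
and $P_k$ is the probability that a uniformly random $k$-configuration
is valid.

Consider the truncated Poisson distribution
$p_d:=\lambda^d/(d!\,f(\lambda))$, $d\ge2$. Its mean increases
strictly with $\lambda>0$ and equals $4$ exactly when $\lambda/4$
satisfies (\ref{kappa}). This shows that $\kappa$ is well defined, and
substitution gives $0.898<\kappa<0.9$. From now on $\lambda=4\kappa$.
Then $f(\lambda)=\lambda^2/(4-\lambda)$ and
\begin{equation}\label{moments}
\begin{gathered}
p_2=2(1-\kappa),\qquad p_3=\tfrac83\kappa(1-\kappa),\\
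\sum_d dp_d=4,\qquad \sum_d d(d-1)p_d=4(1+3\kappa).
\end{gathered}
\end{equation}
The variance is $4(3\kappa-2)$. We say that $k$ is {\it central} if
$|k-\kappa m|\le m^{3/5}$.

\begin{lemma}\label{laplace}
We have
\[
\sum_{k\ {\rm central}}T_k\sim
\frac{8\sqrt\kappa}{(3\kappa-2)\sqrt{2\pi m}}
\left(\frac\rho e\right)^m m^{3m-3}.
\]
The number of bases whose core size is not central is of smaller order.
\end{lemma}

\begin{proof}
The local limit theorem for sums of independent variables with
distribution $(p_d)$ gives
\begin{equation}\label{llt}
[z^{4k-4}]f(z)^k\sim
\frac{f(\lambda)^k\lambda^{4-4k}}{\sqrt{8\pi k(3\kappa-2)}}.
\end{equation}
Define
\[
\Theta(x):=2x\log x-(1-x)\log(1-x)
-x\log\{e^3\kappa^2(1-\kappa)\}-\log2 .
\]
By Stirling's formula, $T_k\le m^{3m+O(1)}e^{m\Theta(k/m)}$ for
$m/2\le k\le m$, and
\[
T_k\sim\frac{4\,m^{3m-4}e^{m\Theta(k/m)}}
{\pi\sqrt{(3\kappa-2)(1-\kappa)}}
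\]
uniformly for central $k$. We have
$\Theta'(x)=\log\{x^2(1-x)\}-\log\{\kappa^2(1-\kappa)\}$. The function
$x^2(1-x)$ is unimodal with its peak at $2/3$, and
$\kappa^2(1-\kappa)<1/8$. So on $[1/2,1]$ the function $\Theta$ has its
only maximum at $\kappa$, where
\[
e^{\Theta(\kappa)}=\frac{e^{-3\kappa}}{2(1-\kappa)}=\frac\rho e>0.33,
\qquad
\Theta''(\kappa)=-\frac{3\kappa-2}{\kappa(1-\kappa)}.
\]
Laplace's method now gives the stated formula, and it shows that the
other $k\ge m/2$ are negligible.

If the core size is less than $m/2$, stop the deletion process when
$j=\lceil m/2\rceil$ indices remain. The basis is determined by these
indices, by $j-1$ hyperplanes on them, and by one hyperplane for each
deleted index. The number of such bases is therefore at most
\[
\binom mj\frac{(j^4/8)^{j-1}}{(j-1)!}\left(\frac{m^3}2\right)^{m-j}
=m^{3m}\left(\sqrt{e/32}+o(1)\right)^m .
\]
This is negligible because $\sqrt{e/32}<0.3$.
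\end{proof}

\section{Small subsets of a random configuration}

In Sections 4 and 5, $k=k(m)$ is an arbitrary sequence of central
values, so all limits are uniform in central $k$. We consider a
uniformly random $k$-configuration. The abbreviation {\it whp} means
``with probability tending to one.'' The letter $C$ denotes constants
which may change from line to line.

The degrees are distributed as independent variables with law $(p_d)$,
conditioned to have sum $4k-4$. By (\ref{llt}) this condition has
probability of order $m^{-1/2}$. Let $k_d$ be the number of indices of
degree $d$. Chebyshev's inequality, whose error is $O(1/m)$, shows that
\begin{equation}\label{degrees}
k_d/k\to p_d\quad\text{for each }d,\qquad
\sum_{v\le k}e^{d_v}\le Cm
\end{equation}
hold in probability. It therefore suffices to prove the lemmas of this
section, and Lemma~\ref{modq} below, for fixed degrees satisfying
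(\ref{degrees}). The random core is then obtained by giving $d_v$
numbered {\it tokens} to each $v\in[k]$ and placing the tokens in the
core slots by a uniformly random bijection. The free slots are
independent of this and of each other, and are uniform on $[m]$. By
(\ref{degrees}), the degrees are uniformly integrable and all their
moments converge. For $W\subset[m]$, put
$D_W:=\sum_{v\in W\cap[k]}d_v$.

\begin{lemma}\label{expansion}
If $\eps>0$ is small enough, then whp any $s$ rows, $1\le s\le\eps m$,
contain more than $8s/3$ distinct indices. In particular, more than
$4s/3$ indices occupy exactly one slot of these rows.
\end{lemma}

\begin{proof}
Fix $s_1$ core rows and $s_2$ outer rows with $s_1+s_2=s$, and let
$t=\lfloor8s/3\rfloor$. If these rows contain at most $t$ indices,
then these indices lie among the $s_2$ heads and some set $W$ of size
$t-s_2\ge s$. For given $W$ this has probability at most
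\[
\left(\frac{D_W}{4k-4}\right)^{4s_1}\left(\frac tm\right)^{3s_2}.
\]
We have $D_W^{4s_1}\le(4s_1)!\,e^{D_W}$, and (\ref{degrees}) gives
$\sum_We^{D_W}\le(Cm)^{t-s_2}/(t-s_2)!$. So the sum over $W$ is at most
$C^s(s/m)^{4s-t}$. There are at most $(em/s)^s$ choices of rows. The
probability of failure is thus at most
$\sum_{s\le\eps m}\{C(s/m)^{1/3}\}^s=o(1)$.

For the last assertion, note that if $4s$ slots hold $n$ distinct
indices, then at least $2n-4s$ of these occur exactly once.
\end{proof}

\begin{lemma}\label{stopping}
If $\eps>0$ is small enough, then whp the following holds. Let
$W\subset[k]$ with $|W|\le\eps m$, and suppose that none of
$R_4,\dots,R_{k-1}$ has exactly one slot occupied by $W$. Then every
element of $W$ has degree $2$, every core row has zero or two slots
occupied by $W$, and $W$ does not meet $R_1,R_2,R_3$.
\end{lemma}

\begin{proof}
By (\ref{degrees}), $D_W/m$ is as small as we please when $\eps$ is
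small. The slots occupied by $W$ form a uniformly random set of size
$D_W$. So the expected number of sets $W$ with $D_W=D\ge1$ that satisfy
the hypothesis is at most
\[
\binom{4k-4}D^{-1}\cdot[z^D]\prod_{v\le k}(1+z^{d_v})\cdot
[u^D](1+u)^{12}(1+6u^2+4u^3+u^4)^{k-4}.
\]
Bound the coefficients by evaluating at $z^2=D/(2p_2k)$ and
$u^2=D/(12k)$. Their product is at most
\[
2^{12}(zu)^{-D}\exp(k_2z^2+kz^3+6ku^2+5ku^3).
\]
The binomial coefficient is at least $(4k-4-D)^D/D!$. Hence the
expectation is at most $CD(1+\xi)^D(3p_2/2)^{D/2}$, where $\xi$ is
small when $\eps$ is small and $m$ is large. Since $3p_2/2<1/3$, this
is at most $CD(2/3)^D$. It therefore suffices to treat each fixed $D$.

The expected number of such sets which have $t$ elements and meet
exactly $s$ of the rows $R_4,\dots,R_{k-1}$ is $O(m^{s+t-D})$. We have
$s\le D/2$ and $t\le D/2$. Equality holds in both only if $W$
satisfies the conclusion.
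\end{proof}

From now on we fix one $\eps>0$ for which both lemmas hold.

A {\it passage} through a row is an ordered pair of distinct slots. It
is {\it like} if the two slots have the same sign and {\it unlike}
otherwise. A row has $4$ like and $8$ unlike passages. A {\it cycle} of
length $\ell\ge1$ is a cyclic sequence of passages through $\ell$
distinct rows, in which the second slot of each passage holds the same
index as the first slot of the next, and these $\ell$ linking indices
are distinct. Cycles are taken up to rotation and reversal. We count
four disjoint families.
\begin{itemize}
\item $X$ is the number of cycles of length one. Thus $X=0$ means that
all rows are proper.
\item $U$ is the number of directed cycles of arrows of length at
least two.
\item $V$ is the number of {\it balanced} cycles. These are the cycles
of length at least two in the core rows whose linking indices all have
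degree $2$ and which have an even number of like passages.
\item $Z$ is the number of {\it twins}. These are the cycles of length
two whose passages are both like or both unlike, and which are not
counted by $U$ or $V$.
\end{itemize}

\begin{lemma}\label{poisson}
The variables $X,U,V,Z$ converge jointly to independent Poisson
variables with respective means
\[
\frac{15-3\kappa}2,\qquad
\sum_{\ell\ge2}\frac{3^\ell(1-\kappa)^\ell}\ell,\qquad
\sum_{\ell\ge2}\frac{(3^\ell+1)(1-\kappa)^\ell}{4\ell},\qquad
15+5\kappa^2 .
\]
\end{lemma}

\begin{proof}
For large $m$, the expected numbers of directed and of balanced cycles
of length $\ell$ are at most
\[
\left(\frac{3(m-k)}m\right)^\ell\le2^{-\ell}\quad\text{and}\quad
\left(\frac{24kk_2}{(4k-4-2k_2)^2}\right)^\ell\le2^{-\ell}.
\]
So we may restrict to cycles of bounded length and use the method of
moments, as in Bollob\'as~\cite{bol}.

The probability that specified core slots hold specified indices, with
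$c_v$ of the slots assigned to $v$, is
$\prod_v(d_v)_{c_v}/(4k-4)_{\sum c_v}$, in falling factorial notation.
A specified free slot contributes a factor $1/m$, and a specified head
removes the choice of an index. Since the moments of the degrees are
bounded, a fixed pattern with $s$ rows, $t$ indices and $u$ specified
slots has $O(m^{s+t-u})$ copies in expectation. A disjoint union of
cycles has $u=s+t$, and its expected count is asymptotic to the product
of those of its cycles. A union of distinct cycles, two of which share
a row or a linking index, has $u>s+t$. Hence the joint factorial
moments have the required product form, and it remains to find the
means.

By (\ref{moments}), two given core slots hold the same index with
probability asymptotic to $(1+3\kappa)/(4k)$. They hold the same index
of degree $2$ with probability asymptotic to $(1-\kappa)/(4k)$. A free
slot agrees with any other given slot with probability $1/m$. A head
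never agrees with a core slot or with another head. This gives
\[
\Ex X\to\frac{6(1+3\kappa)}4+6(1-\kappa)=\frac{15-3\kappa}2,
\]
and the mean $3^\ell(1-\kappa)^\ell/\ell$ for directed cycles of length
$\ell$. There are $(12^\ell+4^\ell)/2$ sequences of $\ell$ passages
with an even number of like ones. So balanced cycles of length $\ell$
have limiting mean
\[
\frac1{2\ell}\cdot\frac{12^\ell+4^\ell}2\left(\frac{1-\kappa}4\right)^\ell .
\]

Two given rows can be linked by passages of the same kind in
$(4^2+8^2)/2=40$ ways. For two core rows, all $40$ count, but the two
linking indices may not both have degree $2$. For a core row and an
outer row, the $20$ ways that avoid the head count. For two outer rows,
the $10$ ways that use both heads are impossible or give directed
cycles, and $30$ remain. Therefore
\[
\Ex Z\to\frac{40}2\cdot\frac{(1+3\kappa)^2-(1-\kappa)^2}{16}
+20\kappa(1-\kappa)+\frac{30}2(1-\kappa)^2=15+5\kappa^2 .\qedhere
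\]
\end{proof}

\section{The number of bases of $\N_m$}

In this section we show that a linear combination of the rows with few
nonzero coordinates involves either at most two rows or nearly all the
core rows. We then deduce the limit of $P_k$. The following inequality
is proved in the Appendix.

\begin{lemma}\label{ineq}
For $0\le z\le1$,
\[
\Lambda(z):=\sum_{d\ge2}p_d\log\frac{(1+z)^d+(1-z)^d}2
\le3\log(1+z^{4/3}),
\]
with equality only for $z=0$ and $z=1$.
\end{lemma}

Let $G$ be a finite abelian group. A {\it profile} over $G$ is a
sequence $Q=(Q_d)_{d\ge2}$, where $Q_d$ is a probability distribution
on $G^d$. Write $Q_{d,i}$ for the $i$th marginal of $Q_d$ and $\Ent$
for Shannon entropy with natural logarithms. Define
\[
\nu_Q:=\frac14\sum_dp_d\sum_{i=1}^dQ_{d,i},\qquad
\Psi(Q):=\sum_dp_d\Ent(Q_d)-3\Ent(\nu_Q).
\]
The profiles form a compact space under convergence of each $Q_d$, and
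$\nu_Q$ and $\Psi(Q)$ are continuous on it.

\begin{lemma}\label{entropy}
Let $Q$ be a profile over $\ints/2^J\ints$, $J\ge1$, such that each
$Q_d$ is supported on tuples with sum zero. Suppose that $\nu_Q$ gives
positive mass to the odd residues, and that the reduction of $Q$ modulo
$2^j$ satisfies $\Psi\ge0$ for $1\le j\le J$. Then $\nu_Q$ is uniform.
\end{lemma}

\begin{proof}
We show by induction on $j$ that, modulo $2^j$, every $Q_d$ is uniform
on the tuples with sum zero. This is trivial for $j=0$. Assume it for
$G=\ints/q\ints$ with $q=2^j$, and regard $Q$ as a profile over
$\ints/2q\ints$. Its reduction to $G$ has $\Psi=0$, because
$\sum p_d(d-1)=3$.

Under $\nu_Q$, the two lifts of $g\in G$ have conditional probabilities
$1-\alpha_g$ and $\alpha_g$, where $\alpha_g\le1/2$. Let $\tau(g)$ be
the first of these lifts, and put
\[
z_g:=\{\alpha_g/(1-\alpha_g)\}^{3/4}\in[0,1].
\]
Write a tuple with law $Q_d$ as $(\tau(g_i)+q\xi_i)_{i\le d}$ with
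$g_i\in G$ and $\xi_i\in\{0,1\}$. Each $g_i$ is uniform on $G$. Given
$g_1,\dots,g_d$, the parity of $\sum\xi_i$ is determined. The sum of
$\prod z_{g_i}^{\xi_i}$ over all $(\xi_i)$ of one parity is at most
\begin{equation}\label{holder}
\frac{\prod_i(1+z_{g_i})+\prod_i(1-z_{g_i})}2\le
\prod_{i=1}^d\left(\frac{(1+z_{g_i})^d+(1-z_{g_i})^d}2\right)^{1/d}.
\end{equation}
This is H\"older's inequality, and equality holds only if all the
$z_{g_i}$ coincide.

For a random element $\xi$ of a finite set with weights $w$, Jensen's
inequality gives $\Ent(\xi)+\Ex\log w(\xi)\le\log\sum w$. Apply this
conditionally on $g_1,\dots,g_d$, with the weights
$\prod z_{g_i}^{\xi_i}$. We use the conventions $0^0=1$ and
$0\log0=0$; note that $\xi_i=0$ almost surely when $z_{g_i}=0$.
Averaging, using (\ref{holder}) and summing over $d$, we obtain
\[
\sum_dp_d\Ent(\xi_1,\dots,\xi_d\mid g_1,\dots,g_d)\le
\frac1q\sum_{g\in G}\{\Lambda(z_g)-4\alpha_g\log z_g\}.
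\]
Let $h(\alpha):=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$. Our choice
of $z_g$ gives $4\alpha_g\log z_g+3h(\alpha_g)=3\log(1+z_g^{4/3})$. By
the chain rule for entropy and Lemma~\ref{ineq},
\[
0\le\Psi(Q)\le\frac1q\sum_{g\in G}
\{\Lambda(z_g)-3\log(1+z_g^{4/3})\}\le0 .
\]
Thus every $z_g$ is $0$ or $1$, and equality holds in (\ref{holder})
almost surely. For $d=3$, the pair $(g_1,g_2)$ takes every value in
$G^2$. So $z_g$ does not depend on $g$.

Suppose that $z_g=0$ for all $g$. Then $\tau$ sends pairs and triples
with sum zero to pairs and triples with sum zero, so it is a
homomorphism. If $q=1$, then $\nu_Q$ is concentrated on the even
residue, contrary to assumption. If $q>1$, then $\tau(1)$ is odd and
$q\tau(1)=0$ in $\ints/2q\ints$, which is impossible.

Hence $z_g=1$ for all $g$, and $\nu_Q$ is uniform modulo $2q$. Since
$\Ent(Q_d)\le(d-1)\log(2q)$, the inequality $\Psi(Q)\ge0$ forces
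equality for every $d$. This completes the induction.
\end{proof}

\begin{lemma}\label{modq}
Fix $q=2^J$ with $J\ge1$. Whp the following holds. If
$y\in(\ints/q\ints)^{k-1}$ has at least $\eps m/3$ odd entries and
$\sum_{i<k}y_iR_i$ has at most $m^{3/4}$ nonzero coordinates, then $y$
has at most $2k/q$ zero entries.
\end{lemma}

\begin{proof}
Let $G=\ints/2^j\ints$ with $j\le J$. A vector $y\in G^{k-1}$ labels
the slots of $R_i$ by $y_i,y_i,-y_i,-y_i$, and thereby labels the
tokens. A labelling of the tokens has a profile $Q$, where $Q_d$ is the
empirical distribution of the label tuples of the indices of degree $d$
(and is uniform if $k_d=0$). We claim that for each $\eta>0$, whp the
profile of every $y$ satisfies $\Psi\ge-\eta$.

Fix a large $D$. Classify the labellings of the tokens by
$(Q_d)_{d\le D}$ and by the empirical distribution $\hat\nu$ of all the
labels. The number of classes is polynomial in $m$. In this paragraph,
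$\theta$ denotes errors which, by (\ref{degrees}), are uniformly small
when $D$ and then $m$ are large. A class has at most
$\exp(k\sum p_d\Ent(Q_d)+\theta k)$ members, where $Q$ is the profile
of any one of them. Also $\Ent(\hat\nu)=\Ent(\nu_Q)+\theta$. For a
given member, the labels fall into the slots in one of
$\exp(4k\Ent(\hat\nu)+o(m))$ equally likely ways. If the outcome comes
from a vector $y$, then $\hat\nu$ is the average of the empirical
distributions of $y$ and $-y$. By concavity, the empirical entropy of
$y$ is then at most $\Ent(\hat\nu)$. So at most
$\exp(k\Ent(\hat\nu)+o(m))$ outcomes come from a vector. The expected
number of vectors $y$ whose labelling lies in the class is therefore at
most $\exp(k\Psi(Q)+\theta k)$. Summing over the classes that contain a
profile with $\Psi<-\eta$ proves the claim.

The claim remains true, for all $j\le J$, with some
$\eta=\eta(m)\to0$. If the lemma were false, we could find, for
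infinitely many $m$, a configuration satisfying the claim together with
a vector $y$ violating the lemma. Let $Q$ be a limit point of the
profiles of these vectors. The coordinate $v$ of $\sum y_iR_i$ is the
sum of the labels of the tokens of $v$. Since $k_d\sim p_dk$, each
$Q_d$ is supported on tuples with sum zero. So $Q$ satisfies the
hypotheses of Lemma~\ref{entropy}. But $\nu_Q(0)\ge2/q$, a
contradiction.
\end{proof}

\begin{theorem}\label{dichotomy}
For each $\delta>0$, whp the following holds. Let $y$ be a rational
vector indexed by the rows such that $\sum y_iR_i$ has at most four
nonzero coordinates. Assume that the configuration is acyclic, or that
$y$ vanishes on the outer rows. Then $y$ has at most two nonzero
entries, or $y$ vanishes on at most $\delta m$ core rows.
\end{theorem}

\begin{proof}
Let $L=\lceil\sqrt m\rceil$. Explore the arrows from a given outer
index, revealing the free slots one at a time. If more than $L$ outer
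indices can be reached, then at least $L$ of the first $3L$ slots hold
outer indices. Since $3(1-\kappa)<1$, Chernoff's bound shows that this
has probability exponentially small in $L$. So whp at most $L$ outer
indices can be reached from any index.

Suppose that $y_v\ne0$ for an outer index $v$. Then either the
coordinate $v$ of $\sum y_iR_i$ is nonzero, or there is an arrow
$u\to v$ with $y_u\ne0$. By acyclicity, $v$ can be reached from one of
the nonzero coordinates. Thus $y$ is nonzero on at most $4L$ outer
rows. If $y'$ denotes the restriction of $y$ to the core rows, then
$\sum y_i'R_i$ has $O(\sqrt m)$ nonzero coordinates.

If $y'$ has at most $\eps m/2$ nonzero entries, then $y$ has
$s\le\eps m$ nonzero entries. For $s\ge1$, Lemma~\ref{expansion} gives
$4s/3<4$, so $s\le2$.

Otherwise, multiply $y'$ by a power of $2$ so that at most $\eps m/2$
entries have negative $2$-adic valuation, while more than $\eps m/2$
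have valuation at most zero. Let $S$ be the set of rows with negative
valuation. If an index occupies exactly one slot of the rows in $S$,
then the corresponding coordinate of $\sum y_i'R_i$ has negative
valuation and is nonzero. By Lemma~\ref{expansion}, $|S|=O(\sqrt m)$.
Replace the entries on $S$ by zero, and reduce modulo a power $q$ of
$2$ with $2/q\le\delta$. The resulting vector satisfies the hypotheses
of Lemma~\ref{modq}. It has at most $\delta m$ zero entries, and hence
so has $y'$.
\end{proof}

\begin{theorem}\label{rank}
Whp, a configuration is valid if and only if $X=U=V=0$.
\end{theorem}

\begin{proof}
The rows are proper and the configuration is acyclic exactly when
$X=U=0$. Given a balanced cycle, put the values $\pm1$ on its linking
indices, changing sign at each like passage, and put $0$ elsewhere.
This gives a nonconstant vector in $\bbQ^k$ orthogonal to the core
rows, so the core rows are dependent. It remains to prove that
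$\Prob(\mathcal S)\to0$, where $\mathcal S$ is the event that the core
rows are proper and dependent and $V=0$.

Call a core row {\it removable} if, after its removal, every index in
$[k]$ still occupies at least two core slots. Choose $i\in[k-1]$ and
$R'\in[k]^4$ uniformly and independently of the configuration. Let $F$
be the span of the core rows other than $R_i$. Define the events
\begin{align*}
\mathcal E&:=\{R_i\text{ is removable},\ R_i\in F,\ R'\notin F\},\\
\mathcal E'&:=\{R_i\text{ is removable},\ R_i\notin F,\ R'\in F\}.
\end{align*}
Exchanging $R_i$ and $R'$ is a bijection between them, so they have
the same probability. Fix a small $\delta>0$. Up to an error $o(1)$, we
may assume the conclusions of Lemmas~\ref{expansion} and
\ref{stopping} and of Theorem~\ref{dichotomy}.

Suppose that $\mathcal S$ occurs. A nontrivial relation among the core
rows involves more than two rows by Lemma~\ref{expansion}. So it
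involves all but at most $\delta m$ of them. Whp at least
$k-1-2k_2\ge k/2$ rows are removable, since a proper row with no index
of degree $2$ is removable. Next, there is a nonconstant $x\in\bbQ^k$
orthogonal to the core rows. We claim that $x$ differs from each
constant in more than $\eps m$ coordinates. If not, subtract the
constant and let $W$ be the support of the result. No core row has
exactly one slot occupied by $W$. By Lemma~\ref{stopping}, $W$ splits
into cycles of indices of degree $2$. Along such a cycle the vector
changes sign exactly at the like passages. So the cycle is balanced,
contrary to $V=0$. Conditioning on three slots of $R'$, we now see that
$R'$ fails to be orthogonal to $x$ with probability at least $\eps$.
Hence
\[
\Prob(\mathcal E)\ge\frac\eps3\Prob(\mathcal S)-o(1).
\]

To bound $\Prob(\mathcal E')$, condition on the configuration and on
$R'$. We may assume that $R'=\sum_{j<k}y_jR_j$, and we fix one such
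$y$. If $\mathcal E'$ occurs, then $y_i=0$. Whp $R'$ is proper and its
indices are not contained in two core rows, since only $O(m^2)$
quadruples have their indices so contained. Then $y$ has more than two
nonzero entries, and so at most $\delta m$ zero entries. Thus
$\Prob(\mathcal E')\le2\delta+o(1)$. As $\delta$ is arbitrary,
$\Prob(\mathcal S)\to0$.
\end{proof}

The first three means in Lemma~\ref{poisson} add up to
\[
\frac72+\frac{5\kappa}2-\frac54\log(3\kappa-2)-\frac14\log\kappa .
\]
Hence $P_k\to\kappa^{1/4}(3\kappa-2)^{5/4}e^{-7/2-5\kappa/2}$ for
central $k$. Together with Lemma~\ref{laplace}, this yields

\begin{corollary}\label{bases}
A uniformly random basis of $\N_m$ has central core size whp, and
\[
b(m)\sim\frac{8\kappa^{3/4}(3\kappa-2)^{1/4}e^{-7/2-5\kappa/2}}
{\sqrt{2\pi m}}\left(\frac\rho e\right)^m m^{3m-3}.
\]
\end{corollary}

\section{The number of ranking patterns for large $m$}

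It remains to find the limit of $\bar\varphi(m)$. For this we must
bound the number of hyperplanes in the span of a basis with one element
removed. We use the following incidence theorem.

\begin{theorem}[Szemer\'edi and Trotter \cite{szt}]\label{st}
Given $n$ points in the real projective plane and $t\ge2$, at most
$C(n^2/t^3+n/t)$ lines contain $t$ or more of them, where $C$ is an
absolute constant.
\end{theorem}

Let $w$ be a nonnegative weight function on the real projective plane,
with finite support and total weight at most one. We say that an
ordered pair $(P,P')$ of distinct points is {\it $\eta$-light} if the
line $\ell$ through them satisfies
\[
w(P)\le\eta\,w(\ell),\qquad w(P')\le\eta\,w(\ell),\qquad w(\ell)\le\eta .
\]

\begin{lemma}\label{light}
The sum of $w(P)w(P')$ over all $\eta$-light pairs is at most
$\Delta(\eta)$, where $\Delta$ does not depend on $w$ and
$\Delta(\eta)\to0$ as $\eta\to0$.
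\end{lemma}

\begin{proof}
Let $\eta$ be small. Consider the lines $\ell$ that contain an
$\eta$-light pair of points of positive weight. Let $\ell^-$ be the set
of points of $\ell$ of weight at most $\eta w(\ell)$. It suffices to
bound $\sum_\ell w(\ell^-)^2$.

If $w(\ell^-)\le\sqrt\eta\,w(\ell)$, then
$w(\ell^-)^2\le2\sqrt\eta\,w(\ell^-)w(\ell\setminus\ell^-)$. Two points
lie on only one line, so these lines contribute at most $\sqrt\eta$.

On each remaining line, every point of $\ell^-$ has weight at most
$\sqrt\eta\,w(\ell^-)$. Say that a point has {\it class} $i$ if its
weight lies in $(2^{-i-1},2^{-i}]$, and let $W_i$ be the total weight
of class $i$. Define $a=a(\ell)$ by $2^{-a-1}<w(\ell^-)\le2^{-a}$, and
put $j_0=\lfloor\frac12\log_2(1/\eta)\rfloor$. Then $a\ge j_0$, and the
points of $\ell^-$ of positive weight have classes $a+j$ with
$j\ge j_0$.

First consider the lines, with $a$ given, on which the classes
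$i\ge2a+6$ carry weight at least $2^{-a-2}$. There are fewer than
$M=2^{a+3}$ of them. Indeed, $M$ such lines would cover a weight of at
least $M2^{-a-2}-\binom M22^{-2a-6}>1$. So these lines contribute at
most $\sum_{a\ge j_0}2^{3-a}$.

For every other line there is a $j$ with $j_0\le j\le a+5$ such that
class $a+j$ carries weight at least $2^{-a-2}j^{-2}$ on the line. The
line then contains at least $2^{j-2}j^{-2}\ge2$ points of this class.
The class has at most $2^{a+j+1}W_{a+j}$ points in all. By
Theorem~\ref{st}, the lines with given $a$ and $j$ contribute at most
\[
C\left(W_{a+j}^2\,j^62^{-j}+W_{a+j}\,j^22^{-a}\right)
\le C'\,W_{a+j}\,j^62^{-j}.
\]
Summing over $a$ and then over $j$ gives at most
$C'\sum_{j\ge j_0}j^62^{-j}$. All three contributions tend to zero with
$\eta$.
\end{proof}

Now let $B$ be a uniformly random basis of $\N_m$, and let
$(H_1,H_2,H_3)$ be a uniformly random triple of distinct elements of
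$B$. Let $\mathcal K$ be the event that all three belong to the core.
By Corollary~\ref{bases}, $\Prob(\mathcal K)\to\kappa^3$. Given the
core size $k$, the basis is a relabelled uniformly random valid
$k$-configuration. Given also $\mathcal K$, we may take $H_1,H_2,H_3$
to be its first three core rows. Since $P_k$ is bounded away from zero
for central $k$, the statements proved whp in Sections 4 and 5 hold whp
for $B$. Moreover, by Lemma~\ref{poisson} and Theorem~\ref{rank}, the
number $Z$ of twins of $B$ is asymptotically Poisson with mean
$15+5\kappa^2$.

For $H\in\N_m$, expand a normal vector of $H$ in the basis $B$, and let
$y_1(H),y_2(H),y_3(H)$ be the coefficients of $H_1,H_2,H_3$. Call $H$
{\it short} if the expansion has at most two terms, and {\it long}
otherwise. By Theorem~\ref{dichotomy}, for each $\delta>0$, whp the
expansion of every long hyperplane omits at most $\delta m$ elements of
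the core.

The short hyperplanes are easily listed. By Lemma~\ref{expansion}, whp
any two rows contain at least six indices and any three contain at
least nine. If a combination involving two rows has four nonzero
coordinates, the rows must therefore share exactly two indices, and
both must cancel. This means that the rows form a twin. Conversely, the
sum or the difference of the two rows of a twin is the normal vector of
an element of $\N_m$. No row belongs to two twins, since otherwise
three rows would contain at most eight indices. Thus whp there are
exactly $Z$ short hyperplanes outside $B$, and their fundamental
circuits are disjoint triples.

Let $Y$ be the set of long hyperplanes $H$ with $y_1(H)=0$. It depends
only on $B$ and $H_1$.

\begin{lemma}\label{few}
The probability that $H_1$ belongs to the core and $|Y|>\sqrt m$ tends
to zero.
\end{lemma}

\begin{proof}
Given $B$ with central core size and given $H_1$ in the core,
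$\mathcal K$ has probability at least $1/2$. So it suffices to show
that $\Prob(\mathcal K,\ |Y|>\sqrt m)\to0$.

Let $I:=B\setminus\{H_1,H_2,H_3\}$. The quotient of the span of $\N_m$
by the span of $I$ has dimension three. Each $H\in\N_m$ outside the
span of $I$ defines a point $[H]$ of the corresponding projective
plane, with coordinates $(y_1(H):y_2(H):y_3(H))$. Give a point $P$ the
weight
\[
w(P):=|\{H\in\N_m\mid[H]=P\}|/N .
\]
The plane and its weights depend only on $I$. The line $\ell$ through
$[H_2]$ and $[H_3]$ is given by $y_1=0$.

Condition on $\mathcal K$ and on a basis $B$ with the properties listed
above. A long hyperplane has $y_1=0$ with probability at most
$2\delta$, so $\Ex|Y|\le2\delta N$. Given also $H_1$, an element of $Y$
has $y_2y_3=0$ with probability at most $4\delta$. As $\delta$ is
arbitrary, Markov's inequality shows that whp $|Y|=o(N)$ and all but
$o(|Y|)$ elements of $Y$ have $y_2y_3\ne0$. There are at most $2m$
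short hyperplanes, and each element of $B$ appears in the expansions of
at most two of them. Hence
\[
Nw([H_2]),\ Nw([H_3])\le2+o(|Y|),\qquad
(1-o(1))|Y|\le Nw(\ell)\le|Y|+2m .
\]
Fix $\eta>0$. We have shown that, outside an event of probability
$o(1)$, if $\mathcal K$ occurs and $|Y|>\sqrt m$, then $([H_2],[H_3])$
is $\eta$-light.

Call $I$ {\it flexible} if every nonconstant vector $x$ lying on all
the hyperplanes of $I$ differs from each constant in more than $\eps m$
coordinates. On $\mathcal K$, the set $I$ is whp flexible. Indeed,
suppose that $x$ has at most $\eps m$ nonzero coordinates after a
constant is subtracted. By Lemma~\ref{stopping}, its support does not
meet the first three core rows. So $x$ lies on every hyperplane of $B$
and is constant.

Let $I$ be flexible and let $x$ be as in the definition. A uniformly
random element of $[m]^4$ fails to be orthogonal to $x$ with
probability at least $\eps$. So, for large $m$, at least $\eps N/2$
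elements of $\N_m$ do not contain $x$. It follows that every
independent set which contains $I$ and is not a basis can be extended
by one element in at least $\eps N/2$ ways. Thus at least
$(\eps N/2)^3$ ordered triples complete $I$ to a basis. Given $I$ alone
(without conditioning on $\mathcal K$), the triple $(H_1,H_2,H_3)$ is
uniform among these. By Lemma~\ref{light}, at most $N^3\Delta(\eta)$ of
them have an $\eta$-light pair $([H_2],[H_3])$. Therefore
\[
\Prob(\mathcal K,\ |Y|>\sqrt m)\le(2/\eps)^3\Delta(\eta)+o(1).
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{lemma}\label{weight}
$\bar\varphi(m)\to\kappa\exp(-5-5\kappa^2/3)$.
\end{lemma}

\begin{proof}
We have $\bar\varphi(m)=\Ex\varphi(B,H_1)$. Order $\N_m$ at random,
subject to $H_1$ being least.

Suppose that $H_1$ is outside the core. The span of the core contains
$3\binom k4$ elements of $\N_m$, and $H_1$ is not one of them. If $B$
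is nbc, then the least of them must belong to $B$. Hence
$\varphi(B,H_1)=O(m^{-3})$ when $k$ is central.

Suppose that $H_1$ is in the core, which has probability
$\kappa+o(1)$. Since $Z$ is bounded in probability, whp $H_1$ is in no
twin. A hyperplane $H\notin B$ with $y_1(H)\ne0$ has $H_1$ in its
fundamental circuit, so it is not least there. The remaining
hyperplanes outside $B$ are the $Z$ short ones and those in $Y$. The
probability that no short one is least in its fundamental circuit is
$(2/3)^Z$, because these circuits are disjoint triples. Whp the
fundamental circuit of each $H\in Y$ has at least $m/2$ elements, so
$H$ is least in it with probability at most $2/m$. By Lemma~\ref{few},
whp
\[
\varphi(B,H_1)=(2/3)^Z+O(m^{-1/2}).
\]
Finally, $\Ex(2/3)^Z\to\exp\{-(15+5\kappa^2)/3\}$.
\end{proof}

\begin{theorem}\label{main}
Let $\rho$ and $K$ be defined by {\rm(\ref{kappa})} and
{\rm(\ref{constants})}. As $m\to\infty$,
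\[
r(m)\sim K\rho^m m^{2m-7}.
\]
\end{theorem}

\begin{proof}
Since $N\sim m^4/8$, Lemmas~\ref{reduction} and \ref{weight} give
\[
|\ch(\A_m)|\sim16\,\kappa\,e^{-5-5\kappa^2/3}\,m^{-3}\,b(m).
\]
Substitute Corollary~\ref{bases}, divide by
$m!\sim\sqrt{2\pi m}\,(m/e)^m$, and apply Theorem~\ref{kott}.
\end{proof}

In particular, we obtain the answer to the question of \cite{ktt}.

\begin{corollary}
We have $r(m)^{1/m}/m^2\to\rho=0.9032\ldots$ and
$r(m+1)/r(m)\sim e^2\rho\,m^2$.
\end{corollary}

\section{Concluding remarks}

We have determined the number of ranking patterns of the unidimensional
unfolding model up to a factor $1+o(1)$. The proof gives no rate of
convergence, because Lemma~\ref{modq} rests on compactness. The values
known at present are too small to display the constant $K$: at $m=10$,
the true value is about seven times the right side of
Theorem~\ref{main}. An explicit error term would be of interest.

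If the hyperplanes $2x_i=x_u+x_v$ are added to $\A_m$, the chambers
inside $x_1<\dots<x_m$ correspond to the combinatorial types of Golomb
rulers studied by Beck, Bogart and Pham~\cite{bbp}. We expect this to
change only the constant $K$, but we have not proved it. For the
multidimensional unfolding model the relevant hypersurfaces are no
longer linear, and Theorem~\ref{nbc} does not apply.

\section{Appendix}

Here we prove Lemma~\ref{ineq}. Both sides equal $0$ at $z=0$, and both
equal $3\log2$ at $z=1$. We use (\ref{moments}) and the bounds
$0.898<\kappa<0.9$, which give $p_2<1/4$ and $p_3<1/4$.

Let $0<z\le1/5$. Since $\binom d{2j}\le\binom d2^j/j!$, we have
\[
\frac{(1+z)^d+(1-z)^d}2=\sum_j\binom d{2j}z^{2j}
\le\exp\left\{\binom d2z^2\right\}.
\]
Hence $\Lambda(z)\le2(1+3\kappa)z^2<7.4z^2$. On the other hand,
$z^{2/3}+z^2<0.39$, so
\[
3\log(1+z^{4/3})\ge\frac{3z^{4/3}}{1+z^{4/3}}
=\frac{3z^2}{z^{2/3}+z^2}>7.6z^2 .
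\]

Let $1/5\le z<1$, and put $s=(1-z)/(1+z)\in(0,2/3]$. After subtracting
$4\log(1+z)-\log2$ from both sides, the required strict inequality
becomes
\[
\sum_dp_d\log(1+s^d)<3\log\frac{(1+s)^{4/3}+(1-s)^{4/3}}2 .
\]
All the binomial coefficients $\binom{4/3}{2j}$ are positive. So the
right side is at least $3\log(1+2s^2/9)\ge\log(1+2s^2/3)$. By
concavity, the left side is at most $\log(1+\sum p_ds^d)$. Finally,
\[
\sum_dp_ds^d\le s^2\left(\frac14+\frac s4+\frac{s^2}2\right)
\le\frac{23}{36}s^2<\frac23s^2 .
\]
This proves the lemma.

\end{document}
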